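\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{Ultimate limit set by diffusion on the storage of optical vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thermal diffusion erases a stored optical vortex faster than a Gaussian beam. We determine how much of this loss can be avoided by choosing other modes and applying Gaussian control during storage, including mode conversion, squeezing, amplification, and measurement with adaptive feedback. The product of the efficiencies of any $k$ retrieved modes, corrected for added noise, never exceeds that of the $k$ lowest diffusion modes left alone. For a vortex of charge $m$ kept within an rms radius $\sigma$, the best corrected efficiency is $\exp[-2Dt(|m|+1)^2/\sigma^2]$. The known decay law of Laguerre-Gaussian modes is a case of equality in our bound. The two-way quantum capacity, optimized over all such protocols, is found exactly. For a cell of cross section $A$ with depolarizing walls it is at most $\pi A/(48Dt\ln2)$ ebits, and the constant is sharp.
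\end{abstract}
\maketitle

{\em Introduction} A light beam with phase $e^{im\phi}$ carries orbital angular momentum (OAM) \cite{Allen}, and the charge $m$ offers a large alphabet for quantum information \cite{Mair}. Such beams can be stored as Raman coherence in a warm vapor, where their lifetime is limited by atomic diffusion \cite{RMP}. Pugatch, et al.~\cite{Pugatch} observed that the dark core of a stored vortex survives diffusion. Wang, et al.~\cite{Wang} then showed that the vortex is nevertheless more fragile than a Gaussian beam. A Laguerre-Gaussian mode LG$_0^m$ of waist $w_0$ is retrieved after a time $t$ with efficiency
\begin{equation}\label{eq:LG}
F_m=\left(1+4Dt/w_0^2\right)^{-(|m|+1)},
\end{equation}
where $D$ is the diffusion coefficient. Later work found self-similar modes \cite{SelfSimilar}, invariant beams \cite{Invariant} and phase patterns that resist blurring \cite{Chen}. The quantum noise of freely diffusing spin waves is also known \cite{Shaham}, as is the multimode capacity of a memory made of atoms at rest \cite{Grodecka}.

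These studies treat free evolution of the stored coherence. In principle it could also be reshaped, squeezed, amplified or partly measured while it is stored. Can such control remove the penalty of Eq.~(\ref{eq:LG})? How much quantum information can a diffusing vapor hold at best?

The closest answers come from no-go theorems for Gaussian operations. Niset, et al.~\cite{Niset} ruled out Gaussian error correction of single-mode Gaussian channels. Namiki, et al.~\cite{Namiki} showed that Gaussian stations do not improve a lossy line, and Ahmed and Smith \cite{Ahmed} recently included measurements and classical communication. Both repeater theorems assume that all modes suffer the same loss. Applied to diffusion, they can only assign the slowest decay rate to every mode. This does not distinguish a vortex from a Gaussian beam, and it gives no finite bound on the two-way capacity of a field with infinitely many modes. Multimode capacity bounds are available for a specified Gaussian channel \cite{Mishra}, but here the channel itself is to be optimized.

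In this Letter, we solve the optimization with the full spectrum of decay rates. We obtain (1) a sharp bound on the joint efficiency of any number of modes under any Gaussian control; (2) the optimal storage of a vortex of given charge and size, with Eq.~(\ref{eq:LG}) as a case of equality; and (3) the exact optimal two-way capacity, together with a sharp area law.

We assume weak excitation, so that the spin wave is a bosonic field $\hat a(\vec r)$ in the transverse plane, with mean proportional to the Raman coherence. Let $H=-\nabla^2\ge0$, either in the whole plane or in the cross section of a cell. In a cell, $H$ has eigenvalues $\lambda_1\le\lambda_2\le\cdots$, and depolarizing walls correspond to the Dirichlet condition. With $a(f)=\int f^*\hat a\,d^2r$, diffusion for a time $\delta$ acts as \cite{Shaham}
\begin{equation}\label{eq:diff}
a(f)\to a\big(e^{-DH\delta}f\big)+v\big(\sqrt{1-e^{-2DH\delta}}\,f\big),
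\end{equation}
where $v$ is an independent vacuum field that is not accessible afterwards.

A {\em fixed protocol} consists of a write step, finitely many control steps during $[0,t]$, and a read step. In each step, fresh ancillas in Gaussian states are coupled to the field by any Gaussian unitary, that is, a bounded linear transformation of the field operators. Finitely many homodyne outcomes may be recorded, displacements linear in the record may be applied, and the ancillas are discarded. The write step accepts finitely many input modes in an arbitrary state. The read step delivers finitely many modes and the whole record. The vapor is the only quantum system carried from one step to the next. In an {\em adaptive protocol}, each operation and its timing are selected from a countable menu by any measurable rule applied to the earlier outcomes. Our bounds do not depend on the number or the strength of the steps.

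{\em Efficiency of storage under arbitrary control} An amplifier can restore any lost intensity, so the efficiency must be corrected for noise. Consider a fixed protocol, and let $b_1,\dots,b_k$ be complex linear combinations of the retrieved quadratures and the recorded outcomes. Up to constants, $b_i=u_i+\xi_i$, where $u_i$ is linear in the input modes and $\xi_i$ is independent Gaussian noise of zero mean. We define
\begin{equation}\label{eq:T}
q_{ij}=[b_i,b_j^\dagger],\quad W_{ij}=\langle\xi_i\xi_j^\dagger\rangle,\quad T=q-W .
\end{equation}
For one mode with $b=\sqrt\eta\,a_{\rm in}+\xi$, this gives $T=\eta-\langle\xi^\dagger\xi\rangle$, the efficiency minus the number of noise photons. This combination is familiar from single-mode channels \cite{Rosati,Noh}. If $T>0$, then $q>0$, and we call the eigenvalues $\tau_1\ge\dots\ge\tau_k$ of $q^{-1}T$ the {\em net efficiencies}. For passive optics with vacuum noise they are the ordinary efficiencies.

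Propagating $b_i$ backward to an intermediate time $s$ gives
\begin{equation}\label{eq:back}
b_i=a(f_i(s))+a^\dagger(g_i(s))+y_i(s)+\xi_i(s).
\end{equation}
Here the field is taken at time $s$, $y_i(s)$ is linear in the outcomes already recorded, and $\xi_i(s)$ is the noise that enters after $s$. Thus $f_i(s)$ is the spin-wave profile that the readout will later pick up. Let $P(s)$ be the orthogonal projector onto the span of these $k$ profiles. Our first result is that, whenever $T>0$,
\begin{equation}\label{eq:main}
\prod_{i=1}^k\tau_i\le\exp\left(-2D\int_0^t\tr[P(s)H]\,ds\right).
\end{equation}
In a cell, this implies the bound
\begin{equation}\label{eq:cell}
\prod_{i=1}^k\tau_i\le\prod_{i=1}^k\eta_i,\qquad \eta_i=e^{-2Dt\lambda_i},
\end{equation}
whose right side does not depend on the protocol. Equality is reached by storing the $k$ lowest eigenmodes without control. For passive optics, Eq.~(\ref{eq:cell}) follows from Horn's inequality for singular values \cite{Horn}. The new point is that it survives squeezing, gain and measurement.

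To prove Eq.~(\ref{eq:main}), we introduce the positive semidefinite matrices
\begin{align*}
G_{ij}(s)&=\langle f_i,f_j\rangle,& G'_{ij}(s)&=\langle g_j,g_i\rangle,\\
W_{ij}(s)&=\langle\xi_i\xi_j^\dagger\rangle,& N_{ij}(s)&=\langle\xi_j^\dagger\xi_i\rangle,
\end{align*}
with all quantities taken from Eq.~(\ref{eq:back}). Recorded outcomes commute with everything that is kept, so $q=G-G'+W(s)-N(s)$. Hence $T(s)=q-W(s)$ satisfies
\begin{equation}\label{eq:TG}
T(s)=G(s)-G'(s)-N(s)\le G(s).
\end{equation}
After the read step $T(s)=q$, and before the write step $T(s)=T$. Different steps add independent noise, so $T(s)$ can only decrease as we go backward. In particular $G(s)\ge T(s)\ge T>0$, and the profiles $f_i(s)$ are linearly independent. Also, crossing a write, control or read step backward cannot increase $\det T(s)$.

Now cross an interval $[s-\delta,s]$ of free diffusion. By Eq.~(\ref{eq:diff}), $f_i(s-\delta)=e^{-DH\delta}f_i(s)$, and the noise matrix grows by
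\[
\Delta_{ij}=\langle f_i(s),(1-e^{-2DH\delta})f_j(s)\rangle .
\]
The profiles $g_i$ do not contribute, because they multiply vacuum creation operators. Therefore $\Delta=G(s)-G(s-\delta)\ge0$. Equation~(\ref{eq:TG}) gives $T(s)^{-1}\ge G(s)^{-1}$, and so
\begin{align}
\frac{\det T(s-\delta)}{\det T(s)}&=\det\big[1-\Delta^{1/2}T(s)^{-1}\Delta^{1/2}\big]\nonumber\\
&\le\det\big[1-\Delta^{1/2}G(s)^{-1}\Delta^{1/2}\big]\nonumber\\
&=\frac{\det G(s-\delta)}{\det G(s)} .\label{eq:step}
\end{align}
The determinants may be compared because the first bracket is positive definite, as $T(s-\delta)>0$. Inside the interval, $dG_{ij}/ds=2D\langle f_i,Hf_j\rangle$, which means $d\ln\det G/ds=2D\,\tr[PH]$. Multiplying Eq.~(\ref{eq:step}) over all intervals proves Eq.~(\ref{eq:main}), since $\prod_i\tau_i=\det T/\det q$. Equation~(\ref{eq:cell}) then follows from Ky Fan's principle $\tr[PH]\ge\lambda_1+\dots+\lambda_k$ \cite{Bhatia}.

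{\em Dependence of the limit on the order of the vortex} We now take $k=1$ in the whole plane, the setting of Eq.~(\ref{eq:LG}). Let $L=-i\partial_\phi$. For the normalized profile $f(s)$, write $\sigma^2(s)=\langle r^2\rangle$ and $\bar m(s)=\langle|L|\rangle$. No rotational symmetry is assumed. Then every fixed protocol obeys
\begin{equation}\label{eq:vortex}
\tau\le\exp\left(-2D\int_0^t\frac{[1+\bar m(s)]^2}{\sigma^2(s)}\,ds\right).
\end{equation}
Indeed, the oscillator $H+\omega^2r^2$ has the eigenfunctions LG$_p^m$ with eigenvalues $2\omega(2p+|m|+1)$, so it is at least $2\omega(1+|L|)$. Choosing $\omega=(1+\bar m)/\sigma^2$ gives the uncertainty relation $\langle H\rangle\ge(1+\bar m)^2/\sigma^2$, which we insert in Eq.~(\ref{eq:main}).

Suppose that LG$_0^m$ with waist $w_0$ is read out, the input is matched to it, and no control is applied. Then $f(s)$ is an LG$_0^m$ mode with $w^2=w_0^2+4D(t-s)$ and $\sigma^2=(|m|+1)w^2/2$. The right side of Eq.~(\ref{eq:vortex}) becomes
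\[
\exp\left(-(|m|+1)\int_0^t\frac{4D\,ds}{w^2}\right)=F_m ,
\]
and the left side is $\|e^{-DHt}f(t)\|^2=F_m$. Equation~(\ref{eq:LG}) is thus a case of equality. No other profile and no Gaussian control can do better with the same history of size and OAM.

If we only require $\sigma(s)\le\sigma$ and $\bar m(s)\ge|m|$ at all times, the optimum over all fixed protocols is
\begin{equation}\label{eq:opt}
\sup\tau=\exp\left[-2Dt\,(|m|+1)^2/\sigma^2\right].
\end{equation}
The upper bound is Eq.~(\ref{eq:vortex}). To approach it, store LG$_0^m$ and shrink it by a passive rescaling after each short interval $\delta$, so that its largest waist obeys $w^2=2\sigma^2/(|m|+1)$. The efficiency is $(1-4D\delta/w^2)^{(|m|+1)t/\delta}$, which tends to Eq.~(\ref{eq:opt}) as $\delta\to0$. At equal size, the optimal decay rate of a vortex is therefore exactly $(|m|+1)^2$ times that of a Gaussian beam.

A single known vortex escapes this penalty if it is converted to a Gaussian mode for storage. A whole alphabet cannot be converted to one mode, and Eq.~(\ref{eq:cell}) gives the unavoidable cost. Keeping the alphabet in the form of OAM costs much more. In a disk of radius $R$, a profile of charge $m$ has $\langle H\rangle\ge m^2/R^2$, and $k$ distinct integers have $\sum m^2\ge k(k^2-1)/12$. If the $f_i(s)$ keep distinct charges, Eq.~(\ref{eq:main}) gives
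\begin{equation}\label{eq:alphabet}
\Big(\prod_i\tau_i\Big)^{1/k}\le\exp\left[-\frac{Dt\,(k^2-1)}{6R^2}\right].
\end{equation}
For the $k$ lowest eigenmodes, Weyl's law $\lambda_j\sim4j/R^2$ gives an exponent of only $4Dtk/R^2$ at large $k$. An OAM alphabet is thus limited to of order $R/\sqrt{Dt}$ letters, while the optimal one has of order $R^2/Dt$.

{\em Diffusion limited capacity} Efficiency alone does not exclude an advantage from non-Gaussian codes or from adaptivity, so we turn to capacity. Alice supplies the input of the memory and Bob receives its output. They start without entanglement and use the memory $n$ times, each time with any adaptive protocol. Between uses they may perform arbitrary local operations, Gaussian or not, and exchange classical messages in both directions. Let $\mathcal F$ be the fidelity of their final state with a maximally entangled state of dimension $M$. For a cell with $\lambda_1>0$, our second result is
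\begin{equation}\label{eq:converse}
\mathcal F\le\frac{2^{nC}}{M},\qquad C=-\sum_{j=1}^\infty\log_2\left(1-e^{-2Dt\lambda_j}\right).
\end{equation}
At any rate above $C$ ebits per use, the fidelity decays exponentially. Conversely, each eigenmode stored without control is a pure-loss channel of transmissivity $\eta_j$, whose two-way capacity is $-\log_2(1-\eta_j)$ \cite{RCI,PLOB}. Storing more and more eigenmodes approaches $C$. Hence, with no constraint on the input energy,
\begin{equation}\label{eq:Q2}
\sup_{\rm adaptive\ protocols}Q_2=C ,
\end{equation}
where $Q_2$ is the two-way quantum capacity.

To prove Eq.~(\ref{eq:converse}), we compare the memory with a noisier one whose output always has a positive partial transpose (PPT). Comparison with a thermal channel underlies the bound of Ref.~\cite{PLOB} and its strong converse \cite{WTB}. Domination of one channel by another is the max-relative-entropy method of Ref.~\cite{CMH}, and a comparison of environment states is used for thermal loss in Ref.~\cite{NonEnt}. What we need in addition is a comparison whose cost is at most $C$ for every control, and which leaves the record unchanged.

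We begin with a fixed protocol, whose channel we call $\Phi$. The combinations $b=u+\xi$ form a finite-dimensional space, on which $q(b,b')=[b,b'^\dagger]$ and $W(b,b')=\langle\xi\xi'^\dagger\rangle$ are Hermitian forms. We abbreviate $q(b,b)$ as $q(b)$, and likewise for $W$. The channel is determined by
\begin{equation}\label{eq:char}
\Phi^*(e^{ib})=e^{iu}\,e^{-W(b)/2}\quad\text{for }b=b^\dagger .
\end{equation}
Since $W\ge0$, we can represent the noise as $\xi=c(b)+c(b^\dagger)^\dagger$. Here $c(b)$ is a combination of finitely many vacuum annihilation operators, linear in $b$, with $[c(b),c(b')^\dagger]=W(b,b')$.

The form $B=W-(1-\eta_1)q$ is nonnegative. For $q(b)>W(b)$ this is Eq.~(\ref{eq:cell}) with $k=1$, and otherwise it follows from $W(b)\ge\max\{q(b),0\}$. Two nonnegative forms have a common diagonal basis: one diagonalizes $W$ relative to $W+B$ on a complement of their common null space. As $\eta_1<1$, the form $q$ is diagonal in the same basis $\{b_i\}$. We normalize $W(b_i)$ to $0$ or $1$ and put $\mu_i=q(b_i)$. If $W(b_i)=0$, then $B\ge0$ gives $\mu_i\le0$. Let $\mu_1\ge\dots\ge\mu_k$ be the values larger than one, where $k$ may be zero. All other basis elements have $q(b_i)\le W(b_i)$.

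For each $l\le k$, the outputs $b_1,\dots,b_l$ have $T>0$ and net efficiencies $\tau_i=1-1/\mu_i$. Equation~(\ref{eq:cell}) gives $\sum_{i\le l}\ln\tau_i\le\sum_{i\le l}\ln\eta_i$. We now use the weak majorization theorem \cite{Bhatia}: if the partial sums of a decreasing sequence $x_i$ are bounded by those of a decreasing sequence $z_i$, then $\sum\varphi(x_i)\le\sum\varphi(z_i)$ for every convex nondecreasing $\varphi$. With $\varphi(x)=-\ln(1-e^x)$, we find
\begin{equation}\label{eq:p0}
p_0\equiv\prod_{i=1}^k\frac1{\mu_i}=\prod_{i=1}^k(1-\tau_i)\ge2^{-C}.
\end{equation}

The operators $v_i=c(b_i)$ with $i\le k$ are independent vacuum modes. Let $\Psi$ be the channel obtained by putting each $v_i$ in a thermal state of mean occupation $\mu_i-1$. It has three properties.

(i) {\em $\Psi-2^{-C}\Phi$ is completely positive.} The thermal state is a mixture of the vacuum, with weight $p_0$, and another state. The channel depends linearly on this state, so the claim follows from Eq.~(\ref{eq:p0}).

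(ii) {\em For every input, $\Psi$ and $\Phi$ produce the same distribution of records.} A recorded outcome $y=\sum x_ib_i$ commutes with all outputs, so $0=q(y,b_i)=\mu_ix_i$. For $i\le k$ this gives $[c(y),v_i^\dagger]=x_i=0$. The noise $c(y)+c(y)^\dagger$ of every outcome is therefore free of the heated modes.

(iii) {\em $\Psi$ followed by transposition of the retrieved modes is completely positive.} For $b=\sum x_ib_i$, the noise contains $x_iv_i$ and some term $x'_iv_i^\dagger$ for each $i\le k$. Heating changes $W$ to
\begin{align}
W_\Psi(b)&=W(b)+\sum_{i\le k}(\mu_i-1)\left(|x_i|^2+|x'_i|^2\right)\nonumber\\
&\ge\sum_{i\le k}\mu_i|x_i|^2+\sum_{i>k}W(b_i)|x_i|^2\ge q(b).\label{eq:ppt}
\end{align}
The noise form of a map of type (\ref{eq:char}) equals the symmetrized noise covariance plus $\frac12(q(b)-[u,u^\dagger])$. The map is completely positive when this form is nonnegative, also if some outputs are classical \cite{HW,DW}. Transposition changes $q$ to $-q$ and leaves the other terms alone. It therefore replaces $W_\Psi$ by $W_\Psi-q$, which is nonnegative by Eq.~(\ref{eq:ppt}).

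Next consider an adaptive protocol. Each possible sequence $\theta$ of choices defines a fixed protocol $\Phi_\theta$, and a set $S_\theta$ of records that lead to these choices. The adaptive channel is the countable sum of the $\Phi_\theta$, each restricted to records in $S_\theta$. We define $\Psi$ as the same sum of the restricted $\Psi_\theta$. Properties (i) and (iii) survive restriction and summation. The heating in $\Psi_\theta$ depends on choices made later in the protocol, so the sum might fail to conserve probability. Property (ii) excludes this, because each $S_\theta$ has the same probability under $\Psi_\theta$ as under $\Phi_\theta$. Thus $\Psi$ is a channel.

Finally, replace the memory by its $\Psi$ in each of the $n$ uses. The final state $\rho$ becomes a state $\rho'$, and (i) gives $\rho'\ge2^{-nC}\rho$. Transposing all of Bob's systems turns his local operations into other local operations, and by (iii) it turns each $\Psi$ into a channel. Hence $\rho'$ is PPT. A PPT state has fidelity at most $1/M$ with a maximally entangled state of dimension $M$ \cite{Rains}. This proves Eq.~(\ref{eq:converse}).

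{\em The two-way capacity vs the unassisted capacity} Without classical assistance, we obtain the optimum for fixed protocols that are phase insensitive. By this we mean that the output consists of modes $\vec b=K\vec a_{\rm in}+\vec\xi$ with $\langle\xi_i\xi_j\rangle=0$, and no record. Passive optics, thermal noise and phase-insensitive gain are all included. For the unassisted quantum capacity $Q$,
\begin{equation}\label{eq:Q}
\sup Q=C_1\equiv\sum_{j}\max\left\{0,\log_2\frac{\eta_j}{1-\eta_j}\right\}.
\end{equation}

The proof uses the multimode form of a decomposition from Refs.~\cite{Rosati,Noh}. We diagonalize $T=1-W=KK^\dagger-N$ by a passive rotation of the outputs, and let $Z$ be the diagonal matrix with entries $z_i=\max\{T_{ii},1/2\}$. The matrices
\begin{gather*}
K'=Z^{-1/2}K,\qquad N'=Z^{-1/2}NZ^{-1/2}\ge0,\\
W'=Z^{-1/2}(Z-T)Z^{-1/2}\ge0
\end{gather*}
satisfy $K'K'^\dagger+W'-N'=1$, so they define a phase-insensitive channel. Following it by pure loss with transmissivities $z_i$ reproduces the memory. That loss is degradable and has capacity $\sum_i\log_2[z_i/(1-z_i)]$ \cite{Wolf}, which therefore bounds $Q$. Equation~(\ref{eq:cell}) and weak majorization, now with $\varphi(x)=\max\{0,x-\ln(1-e^x)\}$, give $Q\le C_1$. The eigenmodes with $\eta_j>1/2$ attain this value.

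For depolarizing walls and any cross section of area $A$, the two optima obey
\begin{equation}\label{eq:area}
C\le\frac{\pi}{48\ln2}\,\frac{A}{Dt},\qquad C_1\le\frac{\pi}{96\ln2}\,\frac{A}{Dt},
\end{equation}
and both become asymptotic equalities as $Dt\to0$. To see this, note that $C\ln2$ and $C_1\ln2$ have the form $\sum_jh(2Dt\lambda_j)$, with $h(x)=-\ln(1-e^{-x})$ and $h(x)=\max\{0,-\ln(e^x-1)\}$, respectively. Both functions are convex and nonincreasing, and their integrals over $x>0$ are $\pi^2/6$ and $\pi^2/12$. The Li-Yau inequality \cite{LiYau} states that $\sum_{j\le k}\lambda_j\ge2\pi k^2/A$. With $\epsilon=8\pi Dt/A$, it reads $\sum_{j\le k}2Dt\lambda_j\ge\sum_{j\le k}\epsilon(j-\frac12)$. Weak majorization and the midpoint inequality for convex functions give
\[
\sum_jh(2Dt\lambda_j)\le\sum_jh\big(\epsilon(j-\tfrac12)\big)\le\frac1\epsilon\int_0^\infty h(x)\,dx ,
\]
which is Eq.~(\ref{eq:area}). For sharpness, write the first sum as $\int_0^\infty[-h'(x)]\,\mathcal N(x/2Dt)\,dx$, where $\mathcal N(\lambda)$ counts the eigenvalues up to $\lambda$. Weyl's law $\mathcal N(\lambda)\sim A\lambda/4\pi$ and Fatou's lemma give the matching lower bound.

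Two-way communication thus doubles the capacity of a large cell, to leading order. As an example, a cell of radius $1$~cm with $D=10$~cm$^2$/s and $t=100~\mu$s delivers fewer than $300$ ebits per use, whatever Gaussian control is applied.

{\em Discussion} The proofs of Eqs.~(\ref{eq:cell}), (\ref{eq:converse}) and (\ref{eq:Q}) use only the loss law (\ref{eq:diff}) and the spectrum of $H$. They therefore cover longitudinal modes, several spin-wave species and joint control of several cells, if the eigenvalues are counted with multiplicity. They also apply to a multimode fiber with mode-dependent loss and Gaussian stations that pass their outcomes forward.

The restriction to Gaussian control is essential. Suppose that an ideal error-correcting code spanning many cells is decoded and re-encoded at intervals $t/\nu$. The rate is then $C_1$ evaluated at $t/\nu$, which by Eq.~(\ref{eq:area}) exceeds $C$ in a large cell for $\nu\ge3$. Our bounds also do not apply beyond weak excitation, or to control faster than the collision time, where the diffusion equation fails. Two questions remain open within the model. For phase-sensitive control we only show that the optimal $Q$ lies between $C_1$ and $C$. We also do not bound the secret-key rate, since PPT states can contain key \cite{Key}.

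{\em Conclusion} We found the limit that diffusion places on light storage under arbitrary Gaussian control. At equal size, the optimal decay rate of a vortex of charge $m$ is $(|m|+1)^2$ times that of a Gaussian beam, and the known Laguerre-Gaussian decay law saturates the general bound. In a cell, the lowest diffusion modes stored without control achieve the largest product of net efficiencies and the largest two-way capacity. For depolarizing walls this capacity obeys a sharp area law. Within the weak-excitation diffusion model, exceeding it requires a non-Gaussian operation during storage.

\end{document}
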